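\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times,esint,enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rmd}{{\rm d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sm}{\mathfrak{o}}
\newcommand{\dv}{\operatorname{div}_M}

\title[Time-Asymmetry and Line Stretching]{Lagrangian Time-Asymmetry and Turbulent Line Stretching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Batchelor predicted in 1952 that material lines in a turbulent fluid grow exponentially at the Kolmogorov rate $(\ve/\nu)^{1/2}$. For tracers with positive molecular diffusivity, we prove a two-sided bound on the Lagrangian Lyapunov exponent of every smooth solution of the $3d$ Navier-Stokes equations. At fixed Schmidt number, and under Kolmogorov's bound on the absolute third-order structure function, it shows that Batchelor's law holds at high Reynolds number if and only if the dissipation does not concentrate on a vanishing fraction of space-time. The velocity need not be random, isotropic or stationary. We also prove, without any scaling hypothesis, that a steady force produces a Lyapunov exponent at least as large as a power of the viscosity, unless the force lies in an explicit degenerate class. In $2d$ this class consists of the parallel shears. Both results are obtained from a Fisher information, which can be read as comparing the motion of neighboring particles forward and backward in time. The discrepancy bounds the stretching rate from below, and a flow in which it is small cannot sustain a cascade. Tracers with zero diffusivity are not covered.
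\end{abstract}

\maketitle

\section{Introduction}

A drop of dye stirred into a turbulent fluid is quickly drawn out into long filaments and thin sheets. Batchelor \cite{B52} argued that infinitesimal material lines and surfaces grow exponentially, at a rate $\lambda$ fixed by the smallest eddies:
\be\label{batchelor}
\lambda\sim \tau_\eta^{-1},\qquad \tau_\eta=(\nu/\ve)^{1/2}.
\ee
Here $\nu$ is the viscosity and $\ve=\nu\langle|\nabla u|^2\rangle$ is the mean dissipation. Since $\ve$ is observed to remain positive as $\nu\to0$, the Lagrangian Lyapunov exponent should diverge like $Re^{1/2}$. This prediction underlies the theories of viscous-convective mixing, polymer stretching and the small-scale dynamo \cite{FGV01}. Simulations support it, with a prefactor that drifts slowly with the Reynolds number \cite{GP90,Bec06}.

The upper bound in \eqref{batchelor} is elementary. The lower bound is difficult because large gradients need not separate particles exponentially, as a parallel shear shows, and because stretching gained at one time can be undone later. Cocke \cite{Co69} and Orszag \cite{O70} showed that lines in an isotropic incompressible flow are longer on average than they were initially, but obtained no rate. Rates can be computed for Gaussian fields that are white in time \cite{FGV01}. For fluid equations, Bedrossian, Blumenthal \& Punshon-Smith \cite{BBPS1} proved that $\lambda>0$ for the stochastically forced $2d$ Navier-Stokes equations and for a hyperviscous $3d$ version. They also obtained mixing estimates uniform in small tracer diffusivity \cite{BBPS2}, and later work allows more degenerate noise \cite{CR24,CZ26}. These theorems hold at fixed Reynolds number and rely on the randomness of the force. To our knowledge, none gives a lower bound with explicit dependence on $\nu$, and \eqref{batchelor} has not been derived from the equations of motion under any scaling hypothesis.

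A different line of work concerns the irreversibility of particle motion. Following Jucha et al.\ \cite{J14}, Drivas \cite{D19} proved that the difference between forward and backward two-particle dispersion in a coarse-grained flow recovers the energy defect at short times. Thus a cascade leaves an exactly computable time-asymmetry in the motion of neighboring particles. A time-asymmetry also appears in the dissipation range. There we show that a suitable forward/backward discrepancy is forced by the cascade, and that it in turn forces exponential stretching over long times.

Let $u$ be a smooth solution on $\T^3\times[0,T]$, with a torus of any side length, of
\be\label{NS}
\partial_tu+u\cdot\nabla u=-\nabla p+\nu\Delta u+f,\qquad \nabla\cdot u=\nabla\cdot f=0 .
\ee
We write $\langle\cdot\rangle$ for the space-time average, $\delta_ru=u(\cdot+r)-u$, $\eta=(\nu^3/\ve)^{1/4}$, and $A=\nabla u$ with $A_{ij}=\partial_ju_i$. Tracers with diffusivity $\kappa>0$ and their deformation $J_t=\nabla X_t$ obey
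\be\label{flow}
\rmd X_t=u(X_t,t)\,\rmd t+\sqrt{2\kappa}\,\rmd W_t,\quad X_0(x)=x,\qquad\quad \dot J_t=A(X_t,t)J_t .
\ee
All particles share one Brownian motion, so the noise separates nothing by itself. The matrix $J_t$ describes a small material element whose center diffuses. For $\kappa=\nu$, \eqref{flow} is the flow in the Constantin--Iyer representation of \eqref{NS} \cite{CI08}. The mean forward and backward Lyapunov exponents over $[0,T]$ are
\be
\lambda^\pm:=\frac1T\,\E\fint_{\T^3}\log\|J_T^{\pm1}\|\,\rmd x .
\ee
Since $\det J_T=1$, we have $0\le\lambda^\mp\le2\lambda^\pm$. Up to an error at most $1/T$, $\lambda^+$ and $\lambda^-$ are the mean logarithmic growth rates of randomly oriented line and surface elements. The Schmidt number enters through
\[
\mu:=\min\{\kappa/\nu,\ \nu/\kappa\}.
\]

\begin{thm}\label{thm1}
There are absolute constants $c,N>0$ with the following property. Let $u$ be a smooth solution of \eqref{NS} with $\ve>0$, let $\kappa>0$, and let $K\ge1$ be any number such that
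\be\label{K41}
\langle|\delta_ru|^3\rangle\le K\ve\,(\eta+|r|)\qquad\text{for all } r\in\R^3 .
\ee
Set $\theta:=\tau_\eta\langle|\nabla u|\rangle\in(0,1]$ and $\gamma:=\tau_\eta^2\langle|\nabla f|\rangle+\tau_\eta/T$. Then
\be\label{main}
\mu\left[c\,(\theta/K)^N-\gamma\right]\ \le\ \tau_\eta\lambda^\pm\ \le\ \theta .
\ee
\end{thm}

Some $K$ is always admissible, so \eqref{main} is an inequality for all smooth solutions. Boundedness of $K$ as $\nu\to0$ is the scaling of the $4/5$--law, taken with absolute values. The number $\theta=\langle|\nabla u|\rangle/\langle|\nabla u|^2\rangle^{1/2}$ measures how evenly the dissipation is spread. By the Paley--Zygmund inequality, it is bounded below exactly when $\nu|\nabla u|^2$ exceeds a fixed multiple of $\ve$ on a fixed fraction of space-time. In the usual high--$Re$ setting $\gamma=O(\nu^{1/2})$, and \eqref{main} immediately gives the following.

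\begin{cor}[Batchelor's Law]\label{cor}
Let $u^\nu$, $\nu\to0$, be smooth solutions on a fixed torus and time interval, with $\kappa/\nu$ fixed and $\langle|\nabla f^\nu|\rangle$ bounded. Assume $\ve^\nu\to\ve\in(0,\infty)$ and that \eqref{K41} holds with $K$ independent of $\nu$. Then
\begin{enumerate}[label=(\roman*)]
\item $\lambda^\pm$ is comparable to $(\ve/\nu)^{1/2}$ as $\nu\to0$ if and only if $\liminf\theta^\nu>0$;
\item $\lambda^\pm=\nu^{-1/2+o(1)}$ if and only if $\theta^\nu=\nu^{o(1)}$.
\end{enumerate}
\end{cor}

H\"older's inequality gives $\theta\ge F^{-1/2}$, where $F=\langle|\nabla u|^4\rangle/\langle|\nabla u|^2\rangle^2$ is the flatness. Kolmogorov's 1941 theory \cite{K41} postulates that $K$ and $F$ are bounded, so for diffusing tracers Batchelor's law is a consequence of these postulates. The bound also tolerates weak intermittency: if only $\theta/K\ge\nu^a$ with $a<1/(2N)$, then $\lambda^\pm\gtrsim\nu^{-1/2+Na}$.

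Our second result needs no scaling hypothesis. Call a solenoidal field $v$ \emph{triangular} if there are orthogonal unit vectors $e,n$ with $(e\cdot\nabla)v=0$ and $\nabla(n\cdot v)=0$. In a suitable orthonormal frame, and up to a constant, such a field has the form
\be\label{tri}
v=\big(v_1(x_2,x_3),\,v_2(x_3),\,0\big).
\ee

\begin{thm}\label{thm2}
Let $f$ be a smooth, steady, solenoidal force with zero mean on the unit torus.
\begin{enumerate}[label=(\roman*)]
\item Suppose $f$ is not triangular. There is an absolute constant $N$, and for each $E_0>0$ a constant $c=c(f,E_0)>0$, such that the following holds. If $\nu\in(0,1]$, $\kappa>0$ and $T\ge\nu^{-N}/c$, then every smooth zero-mean solution of \eqref{NS} on $[0,T]$ with $\|u(0)\|_{L^2}\le E_0/\nu$ satisfies
\[
\lambda^\pm\ge c\,\mu\,\nu^N .
\]
\item If $f$ is triangular, the solution starting from rest is globally smooth and $\lambda^\pm\to0$ as $T\to\infty$.
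\end{enumerate}
\end{thm}

Two-dimensional flows are the solutions with $u_3=0$ that do not depend on $x_3$. They are globally smooth, and those with zero mean eventually enter the ball $\|u\|_{L^2}\le\|f\|_{L^2}/\nu$. A two-dimensional force is triangular only if it is a parallel shear. Hence in $2d$, for every other steady force and all smooth zero-mean data, $\liminf_{T\to\infty}\lambda^\pm\ge c(f)\mu\nu^N$ unconditionally.

These results have three limitations. First, we need $\kappa>0$, whereas \cite{BBPS1} treats $\kappa=0$. Theorem \ref{thm2}(i) has no analogue at $\kappa=0$ (Remark \ref{rem}), and we do not know whether Corollary \ref{cor} has one. Second, the hypotheses of Corollary \ref{cor} are those of turbulence phenomenology, and we do not construct solutions satisfying them. Third, the exponent $N$ produced by the proof is large, so \eqref{main} is not a useful numerical estimate at measured levels of intermittency.

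We now define the time-asymmetry on which both theorems rest. The orientation of an infinitesimal triangle of particles is a point $O=(e,n)$ of
\[
M:=\{(e,n)\in S^2\times S^2:\ e\cdot n=0\},
\]
where $e$ points along one edge and $n$ is the normal. It evolves by $e_t=J_te_0/|J_te_0|$ and $n_t=J_t^{-T}n_0/|J_t^{-T}n_0|$. Let $(X_0,O_0)$ be uniformly distributed and independent of $W$. Let $\rho(x,t,O)$ be the density of $(X_t,O_t)$ with respect to the normalized uniform measure. For functions that depend on $O$, the bracket $\langle\cdot\rangle$ includes integration against $\rho\,\rmd O$.

\begin{lemma}[Asymmetry--Stretching Relation]\label{lemma}
For $0<t<T$, the limit
\be\label{asym}
\cA(x,t,O):=\lim_{\tau\to0^+}\frac1\tau\,\E\Big[(X_{t+\tau}-X_t)-(X_t-X_{t-\tau})\,\Big|\,X_t=x,\ O_t=O\Big]
\ee
exists in the sense of distributions and equals $2\kappa\nabla_x\log\rho$. Moreover,
\be\label{entropy}
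\frac{\langle|\cA|^2\rangle}{4\kappa}+\frac1T\,\E\log\rho(X_T,T,O_T)=\frac2T\,\E\Big[\log|J_Te_0|+\log|J_T^{-T}n_0|\Big].
\ee
In particular, $\lambda_*:=\langle|\cA|^2\rangle/(24\kappa)$ satisfies $\lambda_*\le\lambda^\pm$.
\end{lemma}

The average of $\cA$ over orientations vanishes. Like the asymmetry in \cite{D19}, it is therefore visible only through the relative positions of several particles. The formula for $\cA$ is Nelson's relation between forward and backward drifts \cite{N67}. Identity \eqref{entropy} is a finite-time version, for flags, of the Fisher information formula of \cite{BBPS3}, which descends from the entropy arguments of \cite{F63,Led86,Car87,Bax89}. We claim no novelty for either. The new step is a lower bound on $\lambda_*$ that is uniform in the Reynolds number.

The mechanism is as follows. If $\cA$ is small, the law of $O$ varies slowly in space, and so it must be nearly invariant under the small-scale velocity gradients. By incompressibility the gradient of each Fourier mode is nilpotent, and this forces the flow to be locally triangular. For fields of the form \eqref{tri}, the Navier-Stokes equations reduce to a heat equation and an advection-diffusion equation. Such flows cannot replenish the energy lost at the Kolmogorov scale.

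Section \ref{sec:frame} sets up the estimates which make this quantitative. In \S\ref{sec:orient} we study the dynamics of orientations, and in \S\ref{sec:particle} we write the equations in the frame of a fluid particle. The proofs are given in Section \ref{sec:proofs}.

\section{Time-Asymmetry in the Dissipation Range and Triangular Flows}\label{sec:frame}

Throughout, $|B|$ is the Frobenius norm of a matrix and $\|F\|_q:=\langle|F|^q\rangle^{1/q}$. Unless stated otherwise, $C$ and $c$ are positive absolute constants which may change from line to line.

\subsection{Orientation Statistics and Nilpotent Gradients}\label{sec:orient}

The frame $(e_1,e_2,e_3):=(e,\,n\times e,\,n)$ identifies $M$ with $SO(3)$, and $\rmd O$ is the Haar probability measure. A matrix $B$ generates the vector field
\[
V_B(e,n):=\big(Be-(e\cdot Be)e,\ -B^Tn+(n\cdot Bn)n\big)
\]
on $M$, and $\dot O_t=V_{A(X_t,t)}(O_t)$. With $D_t=\partial_t+u\cdot\nabla$, the density therefore solves
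\be\label{FP}
D_t\rho+\dv(V_A\rho)=\kappa\Delta\rho,\qquad \rho|_{t=0}=1 .
\ee
Here and below, $\nabla$ and $\Delta$ act on the spatial variable. The density is smooth and positive. Indeed, given $W$, the pair $(X_t-\sqrt{2\kappa}W_t,O_t)$ solves an ODE whose vector field has bounds in every $C^k$ that do not depend on $W$. Since $X_t$ preserves volume, $\int_M\rho\,\rmd O=1$ at every $(x,t)$. Set
\[
\iota:=\|\nabla\log\rho\|_2,\qquad\text{so that}\qquad \lambda_*=\kappa\iota^2/6 .
\]
The Cauchy--Schwarz inequality gives
\be\label{fisher}
\Big\|\,\|\nabla\rho\|_{L^1(M)}\Big\|_2\le\iota,\qquad \Big\|\,\|\delta_r\rho\|_{L^1(M)}\Big\|_2\le|r|\,\iota .
\ee

We measure the failure of a matrix to be triangular in the frame $O$ by
\[
\cD(B,O):=|Be|+|B^Tn| .
\]
If $B$ is trace-free, then each of its entries $B_{ij}=e_i\cdot Be_j$ with $i\ge j$ is bounded by $\cD(B,O)$. We measure the failure of a probability measure $m$ on $M$ to be invariant under $V_B$ by
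\[
[B]_m:=\|\dv(V_Bm)\|_{H^{-4}(M)} .
\]
This is a seminorm in $B$ whose square is a quadratic form. For distributions on $M$, let $|\cdot|_*$ be the norm dual to $C^1(M)$. It is dominated by the total variation norm $\|\cdot\|_{TV}$. Since $H^4(M)\subset C^2(M)$, every signed measure $m$ satisfies
\be\label{norms}
|\dv(V_Bm)|_*\le C|B|\,\|m\|_{TV},\qquad \|m\|_{H^{-4}}\le C|m|_*,\qquad \|\dv(V_Bm)\|_{H^{-4}}\le C|B|\,|m|_* .
\ee

By Poincar\'e recurrence, a measure invariant under a nilpotent shear is carried by its fixed points. The next statement is a quantitative form of this classical fact, integrated over Fourier modes as in Van Hove's theorem on rank-one convex quadratic forms \cite{VH47}.

\begin{prop}\label{garding}
For every probability measure $m$ on $M$, every $\delta\in(0,1]$ and every $v\in C_0^\infty(\R^3;\R^3)$,
\[
\int_{\R^3}\int_M\cD(\nabla v,O)^2\,\rmd m\,\rmd r\le C\delta\int_{\R^3}|\nabla v|^2\,\rmd r+C\delta^{-9}\int_{\R^3}\Big([\nabla v]_m^2+|\nabla\cdot v|^2\Big)\rmd r .
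\]
\end{prop}

\subsection{Navier-Stokes in the Frame of a Fluid Particle}\label{sec:particle}

In this subsection we choose units in which $\nu=1$, and we assume that for some $K\ge1$ and $\beta\in(0,1]$,
\be\label{H}
\|A\|_2\le1,\qquad \|\delta_ru\|_3\le K(1+|r|)^{1/3},\qquad \|\nabla f\|_1\le K,\qquad \frac{24\lambda_*}{\mu}+\frac1T\le\beta .
\ee
Since $(1+\kappa)^2/\kappa\le4/\mu$, the last condition implies $(1+\kappa)\iota\le\beta^{1/2}$.

The symbol $\sm$ denotes any quantity of the form $CK^C\beta^c$. Its constants may change from line to line, but never depend on auxiliary parameters such as $r,s,h,S$. We repeatedly use the following rule, for absolute exponents $a,b>0$:
\be\label{rule}
\text{if}\quad Q\le CKh^a+h^{-b}\sm\quad\text{for all }h\in(0,1],\qquad\text{then}\quad Q\le\sm .
\ee
It follows by taking $h$ to be a small power of $\beta$.

As in \cite{D19}, time regularity will be read off from the equations after filtering in space. To avoid losses from large-scale sweeping, we filter in the quasi-Lagrangian frame of Belinicher \& L'vov \cite{BL87}. Let $Y_{t,t'}$ be the deterministic flow of $u$ from time $t$ to time $t'$. For $r\in\R^3$ and $s\ge0$, define
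\[
F^{r,s}(x,t):=F\big(Y_{t,t-s}(x)+r,\ t-s\big)\quad\text{for }t\ge s,\qquad F^{r,s}:=0\quad\text{for }t<s .
\]
Identities involving these shifts are asserted for $t\ge s$. Since $Y$ preserves volume, shifts do not increase the $L^q$ norms of functions of $(x,t)$. The omitted strip is controlled by
\be\label{strip}
\|A\,\mathbf 1_{t<s}\|_1\le(s/T)^{1/2}.
\ee
Define the two-particle relative velocity $U$ and the advection term $w$ by
\[
U(r,s):=u^{r,s}-u^{0,s},\qquad w(r,s):=A^{r,s}U(r,s).
\]
By \eqref{H}, $\|U(r,s)\|_3$ and $\|w(r,s)\|_1$ are at most $K(1+|r|)^{1/3}$. The chain rule gives
\be\label{chain}
\partial_sF^{r,s}=-(D_tF)^{r,s}+U\cdot(\nabla F)^{r,s}.
\ee
Let $G_s(r)=(4\pi s)^{-3/2}e^{-|r|^2/4s}$ and $\cG_sF:=\int_{\R^3}G_s(r)F^{r,s}\rmd r=(G_s*F)^{0,s}$. Differentiating $\cG_sF$ in $s$ and using \eqref{chain}, we obtain the Duhamel formula
\be\label{D1}
F-\cG_sF=\int_0^s\!\!\int_{\R^3}G_\sigma(r)\Big[(D_tF-\Delta F)^{r,\sigma}-U\cdot(\nabla F)^{r,\sigma}\Big]\rmd r\,\rmd\sigma .
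\ee
For the velocity, \eqref{NS} and \eqref{chain} give $\partial_su^{r,s}=-(\Delta u+f)^{r,s}+\mathbb Pw$, where $\mathbb P$ is the Leray projector acting on periodic functions of $r$. Taking the gradient and the curl in $r$, and writing $\omega=\nabla\times u$, we find in the same way
\begin{align}
A-\cG_sA&=\int_0^s\cG_\sigma\nabla f\,\rmd\sigma+\int_0^s\!\!\int_{\R^3}\Gamma_\sigma(r)\,w(r,\sigma)\,\rmd r\,\rmd\sigma,\label{D2}\\
\omega-\cG_s\omega&=\int_0^s\cG_\sigma(\nabla\times f)\,\rmd\sigma+\int_0^s\!\!\int_{\R^3}\nabla G_\sigma(r)\times w(r,\sigma)\,\rmd r\,\rmd\sigma.\label{D3}
\end{align}
Here $\Gamma_\sigma$ is the kernel of $\nabla\mathbb Pe^{\sigma\Delta}$ on $\R^3$. It obeys the Oseen bound $|\Gamma_\sigma(r)|\le C(\sqrt\sigma+|r|)^{-4}$, see \cite[Chapter 11]{LR02}, and so does $\nabla G_\sigma$. Consequently
\be\label{kernel}
\int_{\R^3}\big(|\Gamma_\sigma|+|\nabla G_\sigma|\big)(1+|r|+\sigma)^{5/8}\,\rmd r\le C\sigma^{-1/2}(1+\sigma)^{5/8}.
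\ee
We record two consequences of \eqref{H}:
\be\label{basic}
\|G_S*A\|_3\le CKS^{-1/2}(1+S)^{1/6}\quad(S>0),\qquad\quad \|A-\cG_sA\|_1\le CKs^{1/2}\quad(0<s\le1).
\ee
The first follows from $G_S*A=-\int\delta_ru\otimes\nabla G_S\,\rmd r$. The second follows from \eqref{D2}, \eqref{kernel} and \eqref{strip}.

The next proposition says that a small asymmetry makes the law of the orientation vary slowly along the flow. In \eqref{transfer}, the frame $O$ is distributed according to $\rho$ at the \emph{unshifted} point.

\begin{prop}\label{slow}
Assume \eqref{H}. Then $d_{r,s}:=|\rho^{r,s}-\rho|_*\mathbf 1_{t\ge s}$ satisfies $\|d_{r,s}\|_2\le(1+|r|+s)^{1/2}\sm$. Moreover, let $\Phi(B,O)$ be one of $|Be|$, $|B^Te_2|$, $|B^Tn|$ or $\cD(B,O)$, and let $B(x,t)$ be a matrix field with $\|B\|_2\le1$. Then
\be\label{transfer}
\langle\Phi(B^{r,s},O)\rangle\le\langle\Phi(B,O)\rangle+(1+|r|+s)^{1/2}\sm .
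\ee
When $s=0$, the same holds with $B$ and $B^{r,0}$ exchanged.
\end{prop}

The central estimate is that a nearly time-symmetric flow is nearly triangular.

\begin{prop}\label{triang}
Assume \eqref{H}. Then $\langle\cD(A,O)\rangle\le\sm$.
\end{prop}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm1}]
We have $\log\|J_T^{\pm1}\|\le\int_0^T|A(X_t,t)|\rmd t$, and $X_t$ preserves volume. This gives the upper bound.

For the lower bound, choose units in which $\eta=\tau_\eta=1$. Then $\nu=1$, $\|A\|_2=1$ and $\theta=\|A\|_1$. Put $\beta:=24(\lambda_*/\mu+\gamma)$. By Lemma \ref{lemma}, it suffices to prove $\beta\ge c(\theta/K)^N$. This is trivial if $\beta>1$. Otherwise \eqref{H} holds, and in addition $\|\nabla f\|_1\le\beta$. We will show that
\be\label{goal}
\|A\|_1\le\sm .
\ee
Since $\theta\le1\le K$, this implies the required bound on $\beta$.

\smallskip\noindent\emph{Step 1: Products.} Write $\Lambda:=1+|r|+\sigma$. Let $\Phi$ be one of the functions in Proposition \ref{slow}, and suppose that $\langle\Phi(A,O)\rangle\le\sm$. By \eqref{transfer}, $\Phi(A^{r,\sigma},O)$ has $L^1$ norm at most $\Lambda^{1/2}\sm$. Its $L^2$ norm is at most $C$, so its $L^{3/2}$ norm is at most $\Lambda^{1/6}\sm$. Hence
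\be\label{prod1}
\big\|\Phi(A^{r,\sigma},O)\,|U|\big\|_1\le\Lambda^{1/2}\sm .
\ee
Suppose next that $\langle|A^Te_j|\rangle\le\sm$ for $j=2$ or $j=3$. From $e_j\cdot U=\int_0^1e_j\cdot A^{\xi r,\sigma}r\,\rmd\xi$ and \eqref{transfer}, we get $\|e_j\cdot U\|_1\le\Lambda^{3/2}\sm$. Therefore
\be\label{prod2}
\big\|\,|A^{r,\sigma}|\,|e_j\cdot U|\,\big\|_1\le\|e_j\cdot U\|_2\le\|e_j\cdot U\|_1^{1/4}\|U\|_3^{3/4}\le\Lambda^{5/8}\sm .
\ee

\smallskip\noindent\emph{Step 2: The vorticity along $e$.} In the frame $O$, the only entry in the last two rows of a trace-free matrix $B$ that is not bounded by $\cD(B,O)$ is $B_{23}$. Thus
\be\label{cross}
|e\times w|\le C\,\cD(A^{r,\sigma},O)\,|U|+|A^{r,\sigma}|\,|n\cdot U| .
\ee
Proposition \ref{triang}, \eqref{prod1} and \eqref{prod2} give $\|e\times w\|_1\le\Lambda^{5/8}\sm$. Take the scalar product of \eqref{D3} with $e$, for $s=S\ge1$, and note that $|e\cdot(\nabla G_\sigma\times w)|\le|\nabla G_\sigma||e\times w|$. By \eqref{strip}, \eqref{kernel} and \eqref{basic},
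\[
\|e\cdot\omega\|_1\le C(S/T)^{1/2}+CKS^{-1/3}+CS\|\nabla f\|_1+S^{9/8}\sm\le CKS^{-1/3}+S^2\sm .
\]
Rule \eqref{rule} with $h=1/S$ yields $\|e\cdot\omega\|_1\le\sm$.

\smallskip\noindent\emph{Step 3: The full gradient.} Since $e\cdot\omega=A_{32}-A_{23}$, we have $|A^Te_2|\le3\cD(A,O)+|e\cdot\omega|$. Hence $\langle|A^Te_2|\rangle\le\sm$, and \eqref{prod2} is now available for $j=2$. Because
\[
|w|\le|A^{r,\sigma}e|\,|U|+|A^{r,\sigma}|\big(|e_2\cdot U|+|e_3\cdot U|\big),
\]
we obtain $\|w\|_1\le\Lambda^{5/8}\sm$. Estimating \eqref{D2} as in Step 2 gives $\|A\|_1\le CKS^{-1/3}+S^2\sm$ for all $S\ge1$. Now \eqref{goal} follows from \eqref{rule}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) In this proof, multiplicative constants may depend on $f$ and $E_0$, while all exponents remain absolute. Assume $T\ge1$. The energy identity and the Poincar\'e and Sobolev inequalities give
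\be\label{leray}
\sup_t\|u(t)\|_{L^2}\le C\nu^{-1},\qquad\|A\|_2\le C\nu^{-3/2},\qquad\|u\|_3\le C\nu^{-5/4}.
\ee
Put $\beta:=24\lambda_*/\mu+1/T$. By Lemma \ref{lemma}, it suffices to show $\beta\ge c\nu^N$, and we may assume $\beta\le1$. Choose the time unit $\tau_*=c\nu^{3/2}\le1$ so that $\tau_*\|A\|_2\le1$, and the length unit $(\nu\tau_*)^{1/2}$. In these units the viscosity is one, and \eqref{H} holds with this $\beta$ and $K=C/\nu$. Apply Proposition \ref{triang} and return to the original units. With $\sm$ now denoting $C\nu^{-C}\beta^c$, we obtain
\[
\langle\cD(A,O)\rangle+\iota\le\sm .
\]

Let $m(t,O):=\int_{\T^3}\rho\,\rmd x$. By \eqref{fisher}, the $L^2$ norm of $\|\rho-m\|_{L^1(M)}$ is at most $C\iota$. Since $\int A\,\rmd x=0$, equation \eqref{FP} gives $\partial_tm=-\int\dv\big(V_A(\rho-m)\big)\rmd x$. From now on we average over $O$ against $m$ instead of $\rho$. By \eqref{norms} and \eqref{leray},
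\be\label{mslow}
\langle|\partial_tm|_*\rangle+\langle\cD(A,O)\rangle\le\sm .
\ee
As $m$ does not depend on $x$, the Poincar\'e inequality gives $\|n\cdot u\|_1\le\sm$. Let $b:=Au=\nabla\cdot(u\otimes u)$. Interpolating against \eqref{leray} as in \eqref{prod1}--\eqref{cross}, we find
\be\label{bsmall}
\big\|\cD(A,O)|u|\big\|_1+\|e\times b\|_1\le\sm .
\ee

Fix $k\in2\pi\mathbb Z^3\setminus\{0\}$ and let hats denote Fourier coefficients at $k$. For $z\in\mathbb C^3$ define $L_Oz:=\big((k\cdot e)z,\ n\cdot z\big)$. Then $\langle|L_O\hat u|\rangle\le\sm$ by \eqref{mslow}. For the nonlinear term we use
\[
|(k\cdot e)\hat b|\le2|k|\int|u||Ae|\,\rmd x,\qquad|n\cdot\hat b|\le|e\times\hat b|,\qquad|k\cdot\hat b|\le|(k\cdot e)\hat b|+|k||e\times\hat b| .
\]
Since $\widehat{\mathbb Pb}=\hat b-k(k\cdot\hat b)/|k|^2$, these and \eqref{bsmall} give $\langle|L_O\widehat{\mathbb Pb}|\rangle\le C_k\sm$. Now apply $L_O$ to
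\[
\hat f=\partial_t\hat u+\nu|k|^2\hat u+\widehat{\mathbb Pb},
\]
take the Hermitian product with $L_O\hat f$, and average. After an integration by parts in time, the term containing $\partial_t\hat u$ is at most $C_k\sup_t|\hat u|\,\big(1/T+\langle|\partial_tm|_*\rangle\big)$. We conclude that $\langle|L_O\hat f(k)|^2\rangle\le C_k\sm$.

Since $f$ is not triangular, for every $O$ there is some $k$ with $L_O\hat f(k)\ne0$. By compactness of $M$, a finite set of wavevectors depending only on $f$ satisfies $\sum_k|L_O\hat f(k)|^2\ge c$ for all $O$. Summing over this set gives $1\le C\nu^{-C}\beta^c$, as required.

(ii) Work in a frame in which $f$ has the form \eqref{tri}. Solve the linear equations
\[
\partial_tu_2=\nu\Delta u_2+f_2,\qquad\partial_tu_1+u_2\partial_2u_1=\nu\Delta u_1+f_1
\]
on the torus with zero data. By uniqueness, $u=(u_1,u_2,0)$ has the form \eqref{tri}, and so it solves \eqref{NS} with $p=0$. The matrix $A$ is strictly upper triangular, whence $\|J_T^{\pm1}\|\le\big(1+\int_0^T|A(X_t,t)|\rmd t\big)^2$. Jensen's inequality gives $\lambda^\pm\le\frac2T\log(1+T\langle|A|\rangle)$. This tends to zero, because the energy identity bounds $\langle|A|\rangle$ uniformly in $T$.
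\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma}]
Let $\phi(x,O)$ be smooth and write $Z_t=(X_t,O_t)$. By It\^o's formula,
\begin{align*}
\E[\phi(Z_t)(X_{t+\tau}-X_t)]&=\tau\,\E[(\phi u)(Z_t,t)]+o(\tau),\\
\E[\phi(Z_t)(X_t-X_{t-\tau})]&=\tau\,\E[(\phi u+2\kappa\nabla\phi)(Z_t,t)]+o(\tau).
\end{align*}
The extra term is the covariation of $\phi(Z)$ and $X$ over $[t-\tau,t]$. Subtracting and integrating by parts in $x$ gives $\cA\rho=2\kappa\nabla\rho$.

Next we show that
\be\label{div}
\dv V_B=2(n\cdot Bn-e\cdot Be).
\ee
Fix $O$. In its frame, write $B$ as an antisymmetric matrix plus an upper triangular matrix $B'$, which has the same diagonal as $B$. The antisymmetric part generates rotations, and these preserve $\rmd O$. The field $V_{B'}$ vanishes at $O$, so its divergence there is the trace of its linearization. This linearization is the action of ${\rm ad}\,B'$ on matrices modulo upper triangular ones. Its trace is $\sum_{i>j}(B_{ii}-B_{jj})=2(B_{33}-B_{11})$, which proves \eqref{div}.

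Multiply \eqref{FP} by $\log\rho$ and integrate. By \eqref{div},
\[
\frac{\rmd}{\rmd t}\fint\!\!\int_M\rho\log\rho+\kappa\fint\!\!\int_M\frac{|\nabla\rho|^2}{\rho}=2\,\E\big[e_t\cdot Ae_t-n_t\cdot An_t\big]=2\frac{\rmd}{\rmd t}\E\big[\log|J_te_0|+\log|J_t^{-T}n_0|\big].
\]
Integration in time gives \eqref{entropy}. The entropy term is nonnegative by Jensen's inequality, and the right side of \eqref{entropy} is at most $2(\lambda^++\lambda^-)\le6\lambda^\pm$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{garding}]
Set $Q(B):=\int_M(|Be|^2+|B^Tn|^2)\rmd m$. We claim that every real matrix $B=a\otimes k$ satisfies
\be\label{rankone}
Q(B)\le C\delta|B|^2+C\delta^{-9}\big([B]_m^2+({\rm tr}\,B)^2\big).
\ee
First let $a,k$ be orthogonal unit vectors, and put $y=a\cdot e$ and $z=k\cdot e$. Then $|Be|=|z|$, and
\[
V_By=z(1-y^2),\qquad V_Bz=-yz^2,\qquad V_B\arctan(y/z)=\frac{z^2}{y^2+z^2}\ge z^2\quad(z\neq0).
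\]
Choose a smooth $\chi:\R\to[0,1]$ that vanishes on $[-1,1]$ and equals one outside $[-2,2]$. The function $\phi:=\chi(z/\delta)\arctan(y/z)$ is smooth on $M$, with $\|\phi\|_{C^4}\le C\delta^{-4}$. Since $|V_Bz|\le4\delta^2$ where $|z|\le2\delta$, it satisfies $V_B\phi\ge z^2-C\delta$. Hence
\[
\int_M|Be|^2\rmd m\le C\delta+C\delta^{-4}[B]_m\le C\delta+C\delta^{-9}[B]_m^2 .
\]
The vector $n$ evolves by the same equation as $e$, with $-B^T=(-k)\otimes a$ in place of $B$. So the same bound holds for $\int|B^Tn|^2\rmd m$, and by homogeneity \eqref{rankone} holds whenever $a\perp k$.

For general $a$ and $k\ne0$, write $B=B_0+B_1$ with $B_1=(a\cdot k)\,k\otimes k/|k|^2$. Then $B_0$ is of the type just treated, $|B_0|\le|B|$ and $|B_1|=|{\rm tr}\,B|$. Now \eqref{rankone} follows from $Q(B)\le2Q(B_0)+C|B_1|^2$ and $[B_0]_m\le[B]_m+C|B_1|$.

Both sides of \eqref{rankone} are real quadratic forms in $B$. For any such form $q$, Plancherel's theorem with the unitary Fourier transform gives
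\[
\int q(\nabla v)\,\rmd r=\int\big[q({\rm Re}\,\hat v\otimes k)+q({\rm Im}\,\hat v\otimes k)\big]\rmd k .
\]
Since $\int_M\cD(B,O)^2\rmd m\le2Q(B)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{slow}]
Let $S:=\beta^{-1/2}\ge1$ and $\bar\rho:=G_S*\rho$. By \eqref{chain}, \eqref{FP} and an integration by parts in $r$,
\[
\partial_s\bar\rho^{\,0,s}=\int G_S(r)\dv\big(V_{A^{r,s}}\rho^{r,s}\big)\rmd r+\int\big(\kappa\nabla G_S+G_SU\big)\cdot(\nabla\rho)^{r,s}\rmd r .
\]
We estimate the right side in the norm $\langle|\cdot|_*\rangle$. By \eqref{fisher}, the second integral is at most $C(\kappa S^{-1/2}+KS^{1/6})\iota$. In the first, replacing $\rho^{r,s}$ by $\rho^{0,s}$ costs at most $CS^{1/2}\iota$, by \eqref{norms} and \eqref{fisher}. What remains is $\dv\big(V_{(G_S*A)^{0,s}}\rho^{0,s}\big)$, which is at most $CKS^{-1/3}$ by \eqref{basic}. As $(1+\kappa)\iota\le\beta^{1/2}$, the total is at most $CK\beta^{1/6}$.

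By \eqref{fisher} again, $\bar\rho-\rho$ has norm at most $CS^{1/2}\iota$, and $\rho^{r,s}-\rho^{0,s}$ has norm at most $|r|\iota$. Integrating in $s$, we obtain
\[
\|d_{r,s}\|_1\le CK(1+|r|+s)\beta^{1/6}.
\]
Since $d_{r,s}\le2$, the $L^2$ bound follows.

The function $\Phi(B,\cdot)$ has supremum and Lipschitz constant at most $C|B|$. It is therefore a uniform limit of functions with $C^1$ norm at most $C|B|$. So, for $t\ge s$,
\[
\Big|\int_M\Phi(B^{r,s},O)\,(\rho-\rho^{r,s})\,\rmd O\Big|\le C|B^{r,s}|\,d_{r,s}.
\]
The space-time average of $\int_M\Phi(B^{r,s},O)\rho^{r,s}\rmd O$ is at most $\langle\Phi(B,O)\rangle$, with equality when $s=0$. Both remaining assertions now follow from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{triang}]
We write $[B]_\rho$ for the seminorm associated with the measure $\rho(x,t,\cdot)\,\rmd O$ at the unshifted point.

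\smallskip\noindent\emph{Step 1: Approximate invariance.} Let $0<s\le1$. Inserting \eqref{FP} into \eqref{D1} gives
\[
\rho-\cG_s\rho=-\int_0^s\!\!\int G_\sigma\dv\big(V_{A^{r,\sigma}}\rho^{r,\sigma}\big)\rmd r\,\rmd\sigma+\int_0^s\!\!\int\big[(1-\kappa)\nabla G_\sigma-G_\sigma U\big]\cdot(\nabla\rho)^{r,\sigma}\rmd r\,\rmd\sigma .
\]
We measure each term in $H^{-4}(M)$ and integrate over the region $t\ge s$. The left side is at most $\sm$ by Proposition \ref{slow}. The last integral is at most $C(1+\kappa+K)\iota\le\sm$ by \eqref{fisher}. In the first integral, replacing $\rho^{r,\sigma}$ by $\rho$ costs $\sm$, by \eqref{norms} and Proposition \ref{slow}. This leaves $-\int_0^s\dv(V_{\cG_\sigma A}\,\rho)\rmd\sigma$, which by \eqref{basic} differs from $-s\dv(V_A\rho)$ by at most $CKs^{3/2}$. Dividing by $s$ and using \eqref{strip} for $t<s$, we get
\[
\big\|[A]_\rho\big\|_1\le CKs^{1/2}+s^{-1}\sm .
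\]
By \eqref{rule}, $\|[A]_\rho\|_1\le\sm$.

\smallskip\noindent\emph{Step 2: Filtering.} Let $h\in(0,1]$, $\bar u:=G_h*u$ and $B:=\nabla\bar u$. Step 1, \eqref{norms} and Proposition \ref{slow} give $\|[A^{r,0}]_\rho\|_1\le(1+|r|)^{1/2}\sm$. Since $[\,\cdot\,]_\rho$ is a seminorm, the same bound holds for $B^{r,0}$. Also $\|[B^{r,0}]_\rho\|_3\le CKh^{-1/2}$ by \eqref{basic}. Interpolating, for $R\ge1$ and $|r|\le R$ we have
\be\label{L2inv}
\big\|[B^{r,0}]_\rho\big\|_2^2\le\big\|[B^{r,0}]_\rho\big\|_1^{1/2}\big\|[B^{r,0}]_\rho\big\|_3^{3/2}\le Rh^{-1}\sm .
\ee

\smallskip\noindent\emph{Step 3: Localization.} Fix a smooth $\zeta$ supported in the unit ball with $\int\zeta^2=1$. At each $(x,t)$, apply Proposition \ref{garding} with $m=\rho(x,t,\cdot)\,\rmd O$ and
\[
v(r):=\zeta(r/R)\,\delta_r\bar u(x,t).
\]
Here $\nabla v=\zeta(r/R)B^{r,0}+\mathcal E(r)$ and $\nabla\cdot v={\rm tr}\,\mathcal E(r)$. The error $\mathcal E$ is supported in $|r|\le R$, and $\|\mathcal E(r)\|_2\le CKR^{-2/3}$ by \eqref{H}. Divide by $R^3$ and average over $(x,t)$. Using $\|B\|_2\le1$ and \eqref{L2inv}, we find
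\[
R^{-3}\int\zeta(r/R)^2\,\big\langle\cD(B^{r,0},O)^2\big\rangle\,\rmd r\le C\delta+C\delta^{-9}\big(K^2R^{-4/3}+Rh^{-1}\sm\big).
\]
By the last statement of Proposition \ref{slow}, $\langle\cD(B,O)\rangle^2\le2\langle\cD(B^{r,0},O)^2\rangle+R\,\sm$ for $|r|\le R$. Choosing $\delta=h$ and $R=h^{-8}$, we arrive at
\[
\langle\cD(B,O)\rangle\le CKh^{1/2}+h^{-9}\sm .
\]

Finally, $\cG_hA=B^{0,h}$. Thus \eqref{basic} and \eqref{transfer} give
\[
\langle\cD(A,O)\rangle\le C\|A-\cG_hA\|_1+\langle\cD(B^{0,h},O)\rangle\le CKh^{1/2}+h^{-9}\sm ,
\]
and \eqref{rule} completes the proof.
\end{proof}

\begin{rem}\label{rem}
Two examples on the unit torus show the role of our hypotheses.

The uniform bound on $K$ cannot be dropped from Corollary \ref{cor}. For $k\in2\pi\mathbb N$ and $\nu=k^{-2}$, the shear $u=(e^{-t}\sin kx_3,0,0)$ solves \eqref{NS} on $[0,1]$ with $f=0$. Both $\ve$ and $\theta$ are positive and independent of $k$. Nevertheless $\lambda^\pm\le\log(1+k)$, while $\tau_\eta^{-1}$ is comparable to $k$. This flow dissipates energy that was placed at small scales initially, and no cascade is present.

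Diffusion of the tracers cannot be dropped from Theorem \ref{thm2}(i). Let $\psi=\sin2\pi x_1\sin2\pi x_2$. The force $f=8\pi^2\nabla^\perp\psi$ is not triangular, and $u=\nu^{-1}\nabla^\perp\psi$ is a steady solution. For $\kappa=0$, almost every particle lies on a closed streamline and has zero Lyapunov exponent.
\end{rem}

\end{document}
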